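\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lara}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{{\bf Kreiss symmetrisers and limiting solutions for hyperbolic boundary problems with log-Lipschitz coefficients}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
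We study initial boundary value problems for first order hyperbolic systems that satisfy the uniform Lopatinskii condition but whose coefficients are not Lipschitz continuous. For strictly hyperbolic systems, and more generally for systems with constant multiplicities, we prove that Kreiss' well-posedness theorem persists when the principal coefficients are log-Lipschitz in all variables and the boundary matrix is H\"older continuous. There is a loss of derivatives proportional to time, and the solution is the limit of the solutions of the regularised problems. The result covers curved boundaries and transmission problems. Both the modulus of continuity and the linear loss are optimal. For every modulus not dominated by the log-Lipschitz one we construct a time-independent acoustic medium in which a uniformly stable boundary problem has no square integrable solution for some smooth datum, although the Cauchy problem conserves energy.\\

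AMS 2020 MSC: 35L50, 35R05; 35B30, 35B65.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}
The subject of this paper is the mixed problem
\begin{equation}\label{intro}
\p_tu+\sum_{j=1}^dA_j\p_ju+Bu=f\ \text{ for }x_d>0,\qquad Mu|_{x_d=0}=g,\qquad u|_{t=0}=u_0,
\end{equation}
for a hyperbolic system with coefficients of low regularity and a noncharacteristic boundary. Kreiss \cite{Kreiss} showed that an algebraic hypothesis, the uniform Lopatinskii condition, gives $L^2$-estimates for the solution and for its trace. The boundary condition need not be dissipative, which is essential in applications such as the stability of shocks. The theorem is known for Lipschitz coefficients. For the pure Cauchy problem, however, it has long been known that the threshold of well-posedness lies lower, at the log-Lipschitz modulus $r\log(1/r)$. We are not aware of a published version of Kreiss' theorem for such coefficients.

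Our first goal is to prove one. If the $A_j$ are log-Lipschitz in $(t,x)$ and $B$, $M$ are H\"older continuous of exponent $\alpha$, then data in $H^s$, $0<s<\alpha$, produce a unique solution which, together with its trace, belongs to $H^{s-\beta T}$ up to any time $T<s/\beta$. The rate $\beta$ is controlled by the log-Lipschitz seminorm of the $A_j$. No symmetry is needed for zero initial data, or for initial data with half a derivative more. For initial data in $H^s$ we assume that the system is Friedrichs symmetrisable.

The approach comes from the work of Garetto and Oberguggenberger \cite{GO} on strictly hyperbolic Cauchy problems with singular coefficients. They replace the coefficients by a net of smooth ones, symmetrise, and follow the dependence of the energy estimates on the regularisation parameter $\eps$. A growth exponent of logarithmic type then gives a net of solutions bounded by a power of $1/\eps$, whose limit can be studied. We apply this scheme to Kreiss symmetrisers. A dilation shows that the growth exponent is linear in the Lipschitz norm of the coefficients, so that it is of size $\log(1/\eps)$ for mollified log-Lipschitz coefficients. For short times the resulting factor $\eps^{-\beta t}$ is outweighed by the approximation error. The Lipschitz theory is used as it stands, and no pseudodifferential calculus with time-dependent orders is required.

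Our second goal is to show that nothing better is true. The known counterexamples for the Cauchy problem rely on oscillations in time, and one might hope that symmetric systems with time-independent coefficients are exempt. They are not. In one-dimensional acoustics, an amplifying boundary and thin reflecting layers accumulating at the boundary produce eigenvalues $\lambda$ with real part comparable to $|\lambda|\,\omega(1/|\lambda|)$, where $\omega$ is the modulus of continuity of the medium. Hence a loss of derivatives occurs for every non-Lipschitz modulus, it grows linearly in time for the log-Lipschitz modulus, and solvability fails beyond it.

We briefly review the earlier work. After Kreiss' paper, initial data in $L^2$ and higher regularity were treated in \cite{Rauch,RM}; see also \cite{CP}. The construction of symmetrisers was extended to systems with block structure in \cite{Majda}, and this structure was verified for constant multiplicities in \cite{Met00}. Lipschitz coefficients were reached by Mokrane and M\'etivier by means of the paradifferential calculus \cite{Mokrane,Met01}; an account is in \cite[Chapter 9]{BGS}. Later work \cite{MZ,Met17} deals with variable multiplicities and with semigroup estimates for nonsymmetric systems. For the Cauchy problem, the idea of linking the regularisation of a coefficient to the frequency goes back to \cite{CDGS}; see \cite{GG} for its present state. Coefficients that are log-Lipschitz in all variables were treated in \cite{CL,CM} for wave equations, in \cite{BC} for transport equations, and in \cite{CDFM} for microlocally symmetrisable systems. The last paper contains the counterpart of our existence theorem in the absence of a boundary. Our summation over regularisation scales is in the style of Bona and Smith \cite{BS}. The layered media resemble those used in \cite{CZ} to disprove boundary observability, a problem in which the log-Lipschitz threshold also appears \cite{FZ}.

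Section 1 fixes notation and states the results on Lipschitz coefficients that we use. Section 2 contains the energy estimates for the regularised problems. Existence, convergence and uniqueness are proved in Section 3, and transmission problems are treated in Section 4. Section 5 contains the examples in acoustics. A commutator estimate is deferred to the Appendix.

\section{Basic notions}
We write $x=(y,x_d)\in\R^{d-1}\times\R$, $d\ge1$, $z=(t,x)$ and $\p_0=\p_t$. The gradient $\nabla$ includes the time derivative. We set
\[
\Om=\R\times\R^d_+,\qquad \Sigma=\p\Om,\qquad \Om_T=(0,T)\times\R^d_+,\qquad \Sigma_T=(0,T)\times\R^{d-1}.
\]
The spaces $C^\alpha_b$, $0<\alpha\le1$, consist of the bounded functions that are uniformly H\"older continuous of exponent $\alpha$, and $C_b^\infty$ of the smooth functions with all derivatives bounded.

\subsection{Function spaces and regularisation}
\subsubsection*{Log-Lipschitz functions}
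For a bounded function $v$ on $\overline\Om$ put
\[
[v]=\limsup_{r\to0}\ \frac1{r\log(1/r)}\sup_{|z-z'|\le r}|v(z)-v(z')|.
\]
We call $v$ \emph{log-Lipschitz} if $[v]<\infty$. It then belongs to $C^\theta_b$ for all $\theta<1$.

Fix $\phi\in C_c^\infty(\R^{1+d})$, nonnegative, of integral one and supported in the unit ball. Coefficients on $\overline\Om$ are extended evenly in $x_d$, and coefficients on $\Sigma$ are extended independently of $x_d$. A subscript $\eps$ on a coefficient denotes convolution with $\eps^{-1-d}\phi(\cdot/\eps)$. If $\ell>[v]$ and $\eps$ is small, then
\begin{equation}\label{mollv}
\|v_\eps-v\|_\infty\le \ell\,\eps\log(1/\eps),\qquad \|\nabla v_\eps\|_\infty\le\|\nabla\phi\|_{L^1}\,\ell\log(1/\eps).
\end{equation}
For $M\in C^\alpha_b$ we have
\begin{equation}\label{mollM}
\|M_\eps-M\|_\infty\le C\eps^\alpha,\qquad \|\nabla M_\eps\|_\infty\le C\eps^{\alpha-1}.
\end{equation}

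\subsubsection*{Sobolev spaces}
Let $D$ be one of $\R^d_+$, $\Om_T$, $\Sigma_T$. We use the following standard facts \cite{LM}. Functions in $C^\theta_b$ are multipliers of $H^\sigma(D)$ for $0\le\sigma<\theta$. If $0<\sigma<1/2$, then $C_c^\infty(D)$ is dense in $H^\sigma(D)$, extension by zero is bounded on $H^\sigma$, and the derivatives $\p_j$ map $H^{1-\sigma}(D)$ continuously into the dual of $H^\sigma(D)$.

\begin{lemma}\label{lem:sum}
Let $0<\sigma<1$ and $\|w_n\|_{L^2(D)}+2^{-n}\|w_n\|_{H^1(D)}\le2^{-n\sigma}d_n$ for $n\ge0$, with $(d_n)\in\ell^2$. Then $\sum w_n$ converges in $H^\sigma(D)$ and its norm is at most $C\|(d_n)\|_{\ell^2}$. The constant is uniform for $\sigma$ in compact subsets of $(0,1)$.
\end{lemma}
\begin{proof}
By means of an extension operator we may work on the whole space. Let $m_n(\xi)=2^{n\sigma}(1+2^{-n}\lara\xi)$. Then $\sum_n m_n^{-2}\le C\lara\xi^{-2\sigma}$, and so $\lara\xi^{2\sigma}|\sum\widehat w_n|^2\le C\sum m_n^2|\widehat w_n|^2$. Integrate in $\xi$. The same bound applies to the tails of the series.
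\end{proof}

\subsubsection*{Data}
For a triple $F=(u_0,f,g)$ of functions on $\R^d_+$, $\Om_T$, $\Sigma_T$, extend $u_0$ by zero to $x_d<0$, and $f$, $g$ by zero to $t<0$. For $0\le s\le1$ let $\|F\|_s$ be the sum of the $H^s$-norms of these extensions, and let $X^s$ be the space where it is finite. If $s<1/2$, then
\[
X^s=H^s(\R^d_+)\times H^s(\Om_T)\times H^s(\Sigma_T).
\]
If $s>1/2$, membership in $X^s$ requires in addition that $u_0$ vanishes at $x_d=0$ and that $f$, $g$ vanish at $t=0$.

We call $F$ \emph{regular} if its components are in $H^\infty$, $u_0$ vanishes near $x_d=0$, and $f$, $g$ vanish near $t=0$. Given $F\in X^s$, extend $f$ and $g$ further by even reflection at $t=T$, and $f$ also by even reflection at $x_d=0$. Convolve at scale $\eps$ with fixed kernels in $C_c^\infty$ of integral one, supported in $\{x_d>0\}$ for $u_0$ and in $\{t>0\}$ for $f$ and $g$. Restriction to the original domains gives regular data $F_\eps$.

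If $0<s<1$ and $2^{-n-1}<\eps_n\le2^{-n}$, then
\begin{equation}\label{data}
c_n:=2^{ns}\big(\|F_{\eps_n}-F\|_0+2^{-n}\|F_{\eps_n}\|_1\big)\quad\text{satisfies}\quad\|(c_n)\|_{\ell^2}\le C\|F\|_s.
\end{equation}
Indeed, both Fourier multipliers in the bracket are bounded by $C\min(1,2^{-n}\lara\xi)$, and $\sum_n2^{2ns}\min(1,2^{-n}\lara\xi)^2\le C\lara\xi^{2s}$.

\subsection{Kreiss' theorem for Lipschitz coefficients}
\subsubsection*{Hyperbolic families}
As is customary, the principal part is given by real $N\times N$ matrices $A_1(p),\dots,A_d(p)$ depending smoothly on a parameter $p$ in an open set $U\subset\R^m$. For a function $v$ with values in $U$ we write
\[
L_v=\p_t+\sum_{j=1}^dA_j(v(z))\p_j.
\]
\begin{definition}\label{def:family}
The family $(A_j)$ is \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(i)] The matrices are block diagonal with fixed block sizes, possibly with one block only. Each block of $\sum\xi_jA_j(p)$ is diagonalisable, with real eigenvalues whose multiplicities are locally constant on $U\times(\R^d\setminus0)$.
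\item[(ii)] $A_d(p)$ is invertible and has a fixed number $N_+$ of positive eigenvalues.
\end{itemize}
The family is \emph{symmetrisable} if there is a smooth positive definite symmetric matrix $S(p)$ such that all $S(p)A_j(p)$ are symmetric.
\end{definition}
Strict hyperbolicity is an open condition. Hence every uniformly strictly hyperbolic system with bounded $A_j$ and $A_d^{-1}$ fits this framework, with $v=(A_1,\dots,A_d)$.

\subsubsection*{The uniform Lopatinskii condition}
For $\zeta=(\gamma,\tau,\eta)$ with $\gamma>0$, the matrix
\[
G(p,\zeta)=-A_d(p)^{-1}\Big((\gamma+i\tau)I+i\sum_{j=1}^{d-1}\eta_jA_j(p)\Big)
\]
has a stable subspace $\mathbb E_-(p,\zeta)$ of dimension $N_+$. A compact set $K_b\subset U\times\C^{N_+\times N}$ satisfies the \emph{uniform Lopatinskii condition} if there is $C$ such that
\[
|w|\le C|Mw|\qquad\text{for all }(p,M)\in K_b,\quad\gamma>0,\quad w\in\mathbb E_-(p,\zeta).
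\]
For admissible families, $\mathbb E_-$ extends continuously to $\gamma=0$, $\zeta\ne0$ \cite{Kreiss,Met00}. The condition therefore passes to a compact neighbourhood of $K_b$.

We fix compact sets $K\subset U$ and $K_b\subset K\times\C^{N_+\times N}$, with $K_b$ satisfying the uniform Lopatinskii condition. We also fix compact neighbourhoods $K'$ and $K_b'$ with the same properties. A constant is called \emph{structural} if it depends only on the family, on $K'$ and $K_b'$, and on $\phi$.

\subsubsection*{The maximal estimate}
Put $\|u\|_\gamma=\|e^{-\gamma t}u\|_{L^2(\Om_T)}$ and $|u|_\gamma=\|e^{-\gamma t}u\|_{L^2(\Sigma_T)}$, and define
\begin{align*}
E_\gamma(u)&=\gamma^{1/2}\|u\|_\gamma+|u|_\gamma+\sup_{0\le t\le T}e^{-\gamma t}\|u(t)\|_{L^2(\R^d_+)},\\
D_\gamma(u_0,f,g)&=\|u_0\|_{L^2(\R^d_+)}+\gamma^{-1/2}\|f\|_\gamma+|g|_\gamma.
\end{align*}
We treat the symmetrisable and the general case together by the following rule.

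\medskip\noindent
{\bf Convention.} If the family is not symmetrisable, the supremum is omitted from $E_\gamma$, and in all statements involving $E_\gamma$ or regular data the initial value is zero.
\medskip

\begin{theorem}\label{thm:Kreiss}
Let the family be admissible. Let $v\in C_b^\infty(\overline\Om)$ take values in $K'$, and let $M\in C_b^\infty(\Sigma)$ be such that $(v|_\Sigma,M)$ takes values in $K_b'$.
\begin{itemize}
\item[(i)] There are structural constants $C_0,\gamma_0\ge1$ such that, if $\|\nabla v\|_\infty+\|\nabla M\|_\infty\le1$, then
\begin{equation}\label{maximal}
E_\gamma(u)\le C_0D_\gamma\big(u(0),L_vu,Mu|_\Sigma\big)
\end{equation}
for all $\gamma\ge\gamma_0$, $T>0$ and $u\in H^1(\Om_T)$.
\item[(ii)] For $B\in C_b^\infty(\overline\Om)$ and regular data $(u_0,f,g)$, the problem $L_vu+Bu=f$, $Mu|_\Sigma=g$, $u(0)=u_0$ has a unique solution in $H^\infty(\Om_T)$.
\end{itemize}
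\end{theorem}
This is the known theory, and it is the only result on hyperbolic equations that we quote. Part (i) is Kreiss' estimate in the form of Mokrane and M\'etivier \cite{Mokrane,Met01}, see also \cite[Chapter 9]{BGS}. It holds under the block structure condition, which is satisfied by each block \cite{Met00} and hence by their direct sum. The proof quantises a Kreiss symmetriser, that is, a Hermitian symbol $R$ with $\Re(RG)\ge c\gamma$ and $R+CM^*M\ge c$, and applies G\r{a}rding's inequality. In the paradifferential calculus only first derivatives of the coefficients enter the constants. In the symmetrisable case the supremum is controlled by the Friedrichs energy identity, and initial data are removed by an auxiliary strictly dissipative problem \cite{Rauch,Met01}. For part (ii) see \cite{RM,CP,BGS}.

\section{Energy estimates for the regularised problems}
From now on we consider
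\begin{equation}\label{MP}
L_vu+Bu=f\ \text{ in }\Om_T,\qquad Mu=g\ \text{ on }\Sigma_T,\qquad u|_{t=0}=u_0,
\end{equation}
under the following hypotheses:
\begin{itemize}
\item[(h1)] the family $(A_j)$ is admissible;
\item[(h2)] $v:\overline\Om\to K$ is log-Lipschitz, and $B\in C^\alpha_b(\overline\Om)$, $M\in C^\alpha_b(\Sigma)$ for some $\alpha\in(0,1]$;
\item[(h3)] $(v|_\Sigma,M)$ takes values in the set $K_b$, which satisfies the uniform Lopatinskii condition.
\end{itemize}
Set $\cP_\eps=L_{v_\eps}+B_\eps$. For small $\eps$ and $\eps'$, the function $v_\eps$ takes values in $K'$ and $(v_\eps|_\Sigma,M_{\eps'})$ takes values in $K_b'$. For regular data $F$, Theorem \ref{thm:Kreiss}(ii) thus provides the solution $u=U_\eps F$ of
\begin{equation}\label{MPeps}
\cP_\eps u=f,\qquad M_\eps u|_\Sigma=g,\qquad u(0)=u_0.
\end{equation}

\subsection{Dependence of the growth exponent on the coefficients}
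\begin{lemma}\label{lem:scale}
Let $v$ and $M$ be smooth coefficients as in Theorem \ref{thm:Kreiss}, with gradients of arbitrary size. Then \eqref{maximal} holds, with the same $C_0$, for all positive
\[
\gamma\ge\gamma_0\big(\|\nabla v\|_\infty+\|\nabla M\|_\infty\big).
\]
\end{lemma}
\begin{proof}
Let $k=\gamma/\gamma_0$ and write $w^k(z)=w(z/k)$. The coefficients $v^k$, $M^k$ satisfy the hypothesis of Theorem \ref{thm:Kreiss}(i), and $L_{v^k}u^k=k^{-1}(L_vu)^k$. Apply \eqref{maximal} to $u^k$ on $\Om_{kT}$ with the exponent $\gamma_0$. After a change of variables, each term equals $k^{d/2}$ times the corresponding term for $u$ with the exponent $\gamma$.
\end{proof}

\subsection{Choice of scale: $L^2$- and $H^1$-energy estimates}
The gradient of $M_\eps$ may be as large as $\eps^{\alpha-1}$, far beyond the logarithmic scale. It does not affect the growth exponent, because \eqref{maximal} controls the trace.

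\begin{proposition}\label{prop:energy}
There is a structural constant $c_0>0$ with the following property. For every $\beta>c_0[v]$ there are $\eps_0>0$ and $C$ such that, for $\eps\le\eps_0$, $\gamma\ge\beta\log(1/\eps)$ and $T>0$,
\begin{equation}\label{L2}
E_\gamma(u)\le2C_0D_\gamma\big(u(0),\cP_\eps u,M_\eps u|_\Sigma\big),\qquad u\in H^1(\Om_T).
\end{equation}
Moreover, for regular data $F$,
\begin{equation}\label{H1}
E_\gamma(U_\eps F)\le C\|F\|_0,\qquad\sum_{j=0}^dE_\gamma(\p_jU_\eps F)\le C\big(\|F\|_1+\eps^{\alpha-1}\|F\|_0\big).
\end{equation}
\end{proposition}
\begin{proof}
Choose $\ell$ with $[v]<\ell<\beta/c_0$. By \eqref{mollv}, for small $\eps$,
\begin{equation}\label{ratio}
\|\nabla v_\eps\|_\infty\le c_0^{-1}\|\nabla\phi\|_{L^1}\,\gamma.
\end{equation}
Fix a small $\eps_1$ such that $C_0\|M_\eps-M_{\eps_1}\|_\infty\le1/4$ for all $\eps\le\eps_1$. Take $c_0\ge2\gamma_0\|\nabla\phi\|_{L^1}$. Since $\beta>0$, we can choose $\eps_0\le\eps_1$ so small that
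\[
\gamma\ge1,\qquad\gamma\ge2\gamma_0\|\nabla M_{\eps_1}\|_\infty,\qquad\gamma\ge4C_0\|B\|_\infty.
\]
Lemma \ref{lem:scale} applies to the pair $(v_\eps,M_{\eps_1})$ and gives
\[
E_\gamma(u)\le C_0D_\gamma\big(u(0),\cP_\eps u,M_\eps u|_\Sigma\big)+C_0\gamma^{-1/2}\|B_\eps u\|_\gamma+C_0|(M_\eps-M_{\eps_1})u|_\gamma.
\]
Each of the last two terms is at most $E_\gamma(u)/4$. This proves \eqref{L2} and the first estimate in \eqref{H1}.

Now let $u=U_\eps F$ and $Y=\sum_{j=0}^dE_\gamma(\p_ju)$. In the rest of the proof $c$ denotes structural constants. Since $f(0)=0$, we have $\|f(t)\|_{L^2}\le t^{1/2}\|\p_tf\|_{L^2(\Om_T)}$. With the trace inequality on $\Sigma_T$ this gives $E_\gamma(f)\le C\|F\|_1$. Solving the equation for $\p_du$, we obtain
\begin{equation}\label{normal}
Y\le c\sum_{j=0}^{d-1}E_\gamma(\p_ju)+C\|F\|_1.
\end{equation}
For $0\le j\le d-1$,
\begin{align*}
\cP_\eps\p_ju&=\p_jf-\sum_{i=1}^d\p_j\big(A_i(v_\eps)\big)\p_iu-(\p_jB_\eps)u,\\
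M_\eps\p_ju&=\p_jg-(\p_jM_\eps)u\quad\text{on }\Sigma_T.
\end{align*}
The initial value of $\p_ju$ is bounded in $L^2$ by $C\|u_0\|_{H^1}$; for $j=0$ this follows from the equation and $f(0)=0$. In particular it vanishes when $u_0=0$. We apply \eqref{L2} to $\p_ju$ and use \eqref{mollM} together with $\gamma^{-1/2}\|\p_iu\|_\gamma\le\gamma^{-1}E_\gamma(\p_iu)$. In view of \eqref{normal},
\[
Y\le c\,\gamma^{-1}\|\nabla v_\eps\|_\infty Y+C\big(\|F\|_1+\eps^{\alpha-1}\|F\|_0\big).
\]
By \eqref{ratio}, the first term on the right is at most $Y/2$ if the structural constant $c_0$ is large enough.
\end{proof}

Thus the net $(U_\eps F)_\eps$ is $O(\eps^{-\beta T})$ in $L^2(\Om_T)$. This is the boundary analogue of the moderateness obtained in \cite{GO} from exponents of logarithmic type.

\subsection{Comparison of neighbouring scales}
\begin{proposition}\label{prop:diff}
Let $\beta$ and $\eps_0$ be as in Proposition \ref{prop:energy}. If $\eps/4\le\eps'\le\eps\le\eps_0$ and $\gamma\ge\beta\log(1/\eps')$, then for regular data
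\begin{equation}\label{diff}
E_\gamma(U_{\eps'}F-U_\eps F)\le C\big(\eps\|F\|_1+\eps^\alpha\|F\|_0\big).
\end{equation}
\end{proposition}
\begin{proof}
Let $u=U_\eps F$ and $w=U_{\eps'}F-u$. Then
\[
\cP_{\eps'}w=(\cP_\eps-\cP_{\eps'})u,\qquad M_{\eps'}w|_\Sigma=(M_\eps-M_{\eps'})u|_\Sigma,\qquad w(0)=0.
\]
By \eqref{mollv} we have $\|v_\eps-v_{\eps'}\|_\infty\le C\eps\gamma$. The differences of the regularisations of $B$ and $M$ are $O(\eps^\alpha)$. Hence \eqref{L2} gives
\[
E_\gamma(w)\le C\eps\sum_{j=1}^d\gamma^{1/2}\|\p_ju\|_\gamma+C\eps^\alpha E_\gamma(u).
\]
Now apply \eqref{H1} with the same $\gamma$.
\end{proof}

\section{The mixed problem with log-Lipschitz coefficients}
\subsection{Solutions and the well-posedness theorem}
The products $A_j(v)\p_ju$ make sense as soon as $u$ has some positive Sobolev regularity.

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{MP} is a function $u$, belonging to $H^\sigma(\Om_T)$ for some $\sigma>0$, for which there is $u_b\in L^2(\Sigma_T)$ with $Mu_b=g$ and
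\begin{multline}\label{Green}
-\lara{u,\p_t\psi}-\sum_{j=1}^d\big\langle u,\p_j\big(A_j(v)^T\psi\big)\big\rangle+\int_{\Om_T}(Bu-f)\cdot\psi\\
=\int_{\Sigma_T}A_d(v)u_b\cdot\psi+\int_{\R^d_+}u_0\cdot\psi(0)
\end{multline}
for all $\psi\in C_c^\infty([0,T)\times\overline{\R^d_+})$. We call $u_b$ the \emph{trace} of $u$.
\end{definition}
The brackets denote the bilinear duality with $H^\sigma(\Om_T)$, where we may take $\sigma<1/2$. They are defined because $A_j(v)^T\psi\in H^{1-\sigma}(\Om_T)$. The trace is determined by $u$, since $A_d$ is invertible. By density, \eqref{Green} remains valid for $\psi\in H^{1-\sigma}(\Om_T)$ with compact support in $[0,T)\times\overline{\R^d_+}$.

\begin{theorem}\label{thm:main}
Assume {\rm(h1)--(h3)} and let $\beta>c_0[v]$. Let $0<s<\alpha$, $0<T<s/\beta$ and $F=(u_0,f,g)\in X^s$. If the family is not symmetrisable, let $u_0=0$.
\begin{itemize}
\item[(i)] Problem \eqref{MP} has a solution $u$, and
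\begin{equation}\label{mainest}
\|u\|_{H^{s-\beta T}(\Om_T)}+\|u_b\|_{H^{s-\beta T}(\Sigma_T)}\le C\|F\|_s.
\end{equation}
As $\eps\to0$, the solutions $U_\eps F_\eps$ of the regularised problems and their traces converge to $u$ and $u_b$ in these norms.
\item[(ii)] If the family is symmetrisable, then $u\in C([0,T];H^{s-\beta T}(\R^d_+))$ and
\[
\|u(t)\|_{H^{s-\beta t}(\R^d_+)}\le C\|F\|_s,\qquad0\le t\le T.
\]
\item[(iii)] Solutions in the sense of Definition \ref{def:sol} are unique. This holds on time intervals of any length and without symmetrisability.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Existence.} Let $2^{-n-1}<\eps_n\le2^{-n}$, where $n\ge n_0$ and $2^{-n_0}\le\eps_0$. Write
\[
U_n=U_{\eps_n},\qquad F_n=F_{\eps_n},\qquad u^n=U_nF_n,\qquad w_n=u^{n+1}-u^n.
\]
With $c_n$ from \eqref{data}, set $d_n=c_n+c_{n+1}+2^{-n(\alpha-s)}\|F\|_s$. Since $s<\alpha$, we have $\|(d_n)\|_{\ell^2}\le C\|F\|_s$.

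Take $\gamma=\beta\log(1/\eps_{n+1})$. We apply the first estimate in \eqref{H1} and the estimate \eqref{diff} to the two terms in
\[
w_n=U_{n+1}(F_{n+1}-F_n)+(U_{n+1}-U_n)F_n.
\]
This gives $E_\gamma(w_n)\le C2^{-ns}d_n$. The second estimate in \eqref{H1}, applied to $u^{n+1}$ and $u^n$ separately, gives $\sum_jE_\gamma(\p_jw_n)\le C2^{n(1-s)}d_n$. Since $e^{\gamma t}\le C2^{n\beta t}$ for $0\le t\le T$, it follows that
\begin{equation}\label{pieces}
\|w_n\|_{L^2(D)}+2^{-n}\|w_n\|_{H^1(D)}\le C2^{-n(s-\beta T)}d_n,\qquad D=\Om_T,\ \Sigma_T.
\end{equation}
The first term $u^{n_0}$ is bounded in $H^1(D)$ by $C\|F\|_s$, again by \eqref{H1}. By Lemma \ref{lem:sum}, $u^n$ and $u^n|_\Sigma$ converge in $H^{s-\beta T}$ to functions $u$ and $u_b$ that satisfy \eqref{mainest}.

In the symmetrisable case the supremum in $E_\gamma$ gives, in addition,
\[
\|w_n(t)\|_{L^2}+2^{-n}\|w_n(t)\|_{H^1}\le C2^{-n(s-\beta t)}d_n.
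\]
The exponents $s-\beta t$ range over a compact subset of $(0,1)$. Lemma \ref{lem:sum} shows that $u^n(t)$ converges in $H^{s-\beta t}$, uniformly in $t$, and (ii) follows.

Each $u^n$ satisfies \eqref{Green} and the boundary condition, with the regularised coefficients and data. The matrices $A_j(v_\eps)$ converge uniformly to $A_j(v)$ and are bounded in every $C^\theta_b$, $\theta<1$. Hence they converge in every such space, and $A_j(v_\eps)^T\psi\to A_j(v)^T\psi$ in $H^{1-\sigma}$ for every $\sigma\in(0,1)$. The coefficients $B_\eps$ and $M_\eps$ converge uniformly. We may therefore pass to the limit, and $u$ is a solution with trace $u_b$.

\medskip
\emph{Uniqueness.} Let $u\in H^\sigma(\Om_T)$ be a solution with zero data, where now $T$ is arbitrary. We may assume $\sigma<\min(\alpha,1/2)$. Extend $u$ and $u_b$ by zero. Put
\[
G_0=A_d^{-1},\qquad G_j=A_d^{-1}A_j\quad(1\le j\le d-1),\qquad H=A_d(v)^{-1}B.
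\]
Inserting $\psi=(A_d(v)^{-1})^T\chi$ in \eqref{Green}, we find
\begin{equation}\label{normalform}
-\int u\cdot\p_d\chi-\sum_{j=0}^{d-1}\big\langle u,\p_j\big(G_j(v)^T\chi\big)\big\rangle+\int Hu\cdot\chi=\int_\Sigma u_b\cdot\chi
\end{equation}
for all $\chi\in C_c^\infty((-\infty,T)\times\overline{\R^d_+})$.

Let $J_\eps$ be convolution in $(t,y)$, at scale $\eps$, with a smooth kernel of integral one that is compactly supported in $\{t>0\}$. The value of $J_\eps u$ at a given time depends only on earlier values of $u$. Replacing $\chi$ by $J_\eps^T\chi$ in \eqref{normalform} gives
\begin{equation}\label{mollified}
\p_dJ_\eps u+\sum_{j=0}^{d-1}J_\eps\big(G_j(v)\p_ju\big)+J_\eps(Hu)=0\quad\text{in }\Om_T,
\end{equation}
with boundary value $J_\eps u_b$. By Lemma \ref{lem:comm} in the Appendix,
\[
\big\|G_j(v_\eps)\p_jJ_\eps u-J_\eps\big(G_j(v)\p_ju\big)\big\|_{L^2}\le C\eps^\sigma\log(1/\eps)\|u\|_{H^\sigma}.
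\]
In particular $\p_dJ_\eps u\in L^2$. So $J_\eps u\in H^1(\Om_T)$, it vanishes at $t=0$, and its trace is $J_\eps u_b$.

H\"older continuity and the boundary condition $Mu_b=0$ give
\begin{gather*}
\big\|A_d(v_\eps)^{-1}B_\eps J_\eps u-J_\eps(Hu)\big\|_{L^2}\le C\eps^\sigma\|u\|_{L^2},\\
\|M_\eps J_\eps u_b\|_{L^2(\Sigma_T)}=\|M_\eps J_\eps u_b-J_\eps(Mu_b)\|_{L^2(\Sigma_T)}\le C\eps^\alpha\|u_b\|_{L^2}.
\end{gather*}
Multiplying \eqref{mollified} by $A_d(v_\eps)$, we conclude that both $\cP_\eps J_\eps u$ and $M_\eps J_\eps u|_\Sigma$ are $O(\eps^\sigma\log(1/\eps))$ in $L^2$. Estimate \eqref{L2} with $\gamma=\beta\log(1/\eps)$ now yields
\[
\|J_\eps u\|_{L^2(\Om_t)}\le C\eps^{\sigma-\beta t}\log(1/\eps),\qquad0<t\le T.
\]
Letting $\eps\to0$ shows that $u=0$ for $t<\min(T,\sigma/\beta)$.

If $u$ vanishes for $t<t_1$, so does $J_\eps u$. The hypotheses are invariant under time translations, so we can apply \eqref{L2} from the time $t_1$ and obtain $u=0$ for $t<\min(T,t_1+\sigma/\beta)$. After finitely many steps $u=0$ in $\Om_T$. This proves (iii).

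\medskip
\emph{Convergence of the whole net.} Every sequence of parameters tending to zero has a subsequence that can be completed to a sequence $(\eps_n)$ as in the existence proof. By uniqueness, the limit is always $u$. This completes the proof of (i).
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:initial}
Assume {\rm(h1)--(h3)}, without symmetrisability. Let $\beta>c_0[v]$, $0<s<\min(\alpha,1/2)$ and $T<s/\beta$. For all $u_0\in H^{s+1/2}(\R^d_+)$, $f\in H^s(\Om_T)$ and $g\in H^s(\Sigma_T)$, problem \eqref{MP} has a unique solution. The solution and its trace belong to $H^{s-\beta T}$ and depend continuously on the data.
\end{corollary}
\begin{proof}
Lift $u_0$ continuously to $\tilde u\in H^{s+1}(\Om_T)$ with $\tilde u(0)=u_0$. By the multiplier property, $f-L_v\tilde u-B\tilde u$ and $g-M\tilde u|_\Sigma$ belong to $H^s$. Since $s<1/2$, Theorem \ref{thm:main} applies to these data with zero initial value.
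\end{proof}

\begin{remark}
If $[v]=0$, then $\beta$ can be taken arbitrarily small. The solution then exists on every bounded time interval, with an arbitrarily small loss of derivatives. This is the case, for example, for the moduli $r\log^\delta(1/r)$ with $\delta<1$.
\end{remark}

\begin{remark}
Symmetrisability was used only through the terms involving $u(0)$ and the supremum in Theorem \ref{thm:Kreiss}. Semigroup estimates without a Friedrichs symmetriser are the subject of \cite{Rauch,Met17}. Theorem \ref{thm:main}(i) and (ii) hold with $u_0\ne0$ for any family for which such estimates are available in the uniform form \eqref{maximal}. We do not pursue this here.
\end{remark}

\section{Transmission problems: reduction to a half-space}
Let $\Phi\in C^1(\R^d)$ be a function of $(t,y)$ with bounded log-Lipschitz gradient. We consider two systems coupled across the moving interface $x_d=\Phi(t,y)$:
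\begin{equation}\label{TP}
\begin{gathered}
\p_tu^\pm+\sum_{j=1}^dA^\pm_j(v^\pm)\p_ju^\pm+B^\pm u^\pm=f^\pm\quad\text{for }\pm(x_d-\Phi)>0,\\
M^+u^++M^-u^-=g\quad\text{for }x_d=\Phi,\qquad u^\pm|_{t=0}=u_0^\pm.
\end{gathered}
\end{equation}
We assume that both families satisfy Definition \ref{def:family}(i), that $v^\pm$ are log-Lipschitz on their respective sides with values in compact subsets of the parameter sets, and that $B^\pm$, $M^\pm$ belong to $C^\alpha_b$. No relation between the coefficients on the two sides is required.

The substitution $\tilde u^\pm(t,y,x_d)=u^\pm(t,y,\Phi(t,y)\pm x_d)$, $x_d>0$, turns \eqref{TP} into a problem of the form \eqref{MP} for $(\tilde u^+,\tilde u^-)$. Its tangential matrices are $\operatorname{diag}(A_j^+,A_j^-)$, its boundary matrix is $(M^+,M^-)$, and its normal matrix has the blocks
\[
\tilde A_d^\pm=\pm\Big(A_d^\pm-(\p_t\Phi)I-\sum_{j=1}^{d-1}(\p_j\Phi)A_j^\pm\Big).
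\]
Solutions and the spaces $X^s$ for \eqref{TP} are understood in these coordinates. The change of variables is bi-Lipschitz on each side, so it preserves $H^s$ for $0\le s\le1$.

\begin{theorem}\label{thm:TP}
Assume that $\tilde A_d^\pm$ are uniformly invertible and that the transformed problem satisfies the uniform Lopatinskii condition. Then Theorem \ref{thm:main} and Corollary \ref{cor:initial} hold for \eqref{TP}, with $v=(\tilde v^+,\tilde v^-,\nabla\Phi)$. The symmetrisable case applies if both families $(A_j^\pm)$ are symmetrisable.
\end{theorem}
\begin{proof}
The function $v$ is log-Lipschitz and the transformed lower order coefficients belong to $C^\alpha_b$, because $\Phi$ is Lipschitz. The closure of the range of $v$ is compact and connected. We take for $U$ a connected neighbourhood of it on which $\tilde A_d^\pm$ are invertible, so that Definition \ref{def:family}(ii) holds.

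The spatial symbol of the block $\pm$ at $(\eta,\xi_d)$ is
\[
\sum_{j=1}^d\xi_j^\pm A_j^\pm\mp\xi_d(\p_t\Phi)I,\qquad\xi^\pm=(\eta\mp\xi_d\nabla_y\Phi,\ \pm\xi_d).
\]
The map $(\eta,\xi_d)\mapsto\xi^\pm$ is invertible and the last term is a real scalar matrix. Hence Definition \ref{def:family}(i) holds. Friedrichs symmetrisers of the two families also symmetrise $\tilde A_d^\pm$. Thus (h1)--(h3) are satisfied.
\end{proof}

\begin{remark}
With one side only, the same proof treats mixed problems in the domain $x_d>\Phi(t,y)$. In the transmission problem, the approximating net is obtained by regularising the transformed coefficients on each side separately. Its convergence does not depend on a conserved energy, in contrast to the limits computed in \cite[Section 5]{GO}.
\end{remark}

\section{Optimality: the acoustics system in a layered medium}
We consider one-dimensional acoustics with impedance $Z(x)>0$, written in the travel time coordinate $x>0$:
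\begin{equation}\label{ac}
\begin{gathered}
\p_tu_1+Z(x)\p_xu_2=0,\qquad\p_tu_2+Z(x)^{-1}\p_xu_1=0,\\
u_1(t,0)-\kappa u_2(t,0)=g(t),\qquad u|_{t=0}=0.
\end{gathered}
\end{equation}
The system is strictly hyperbolic with speeds $\pm1$ and has the symmetriser $\operatorname{diag}(Z^{-1},Z)$. On the whole line it conserves the energy $\int(Z^{-1}|u_1|^2+Z|u_2|^2)\,dx$, whatever the regularity of $Z$. If $Z(0)=1$, the stable subspace at the boundary is spanned by $(1,1)$. The uniform Lopatinskii condition therefore holds for $\kappa\ne1$. We fix $\kappa>1$.

For continuous $Z$ we define a \emph{weak solution} as a pair $u\in L^2(\Om_T)$, $u_b\in L^2(0,T)$ such that $u_{b,1}-\kappa u_{b,2}=g$ and
\begin{multline}\label{weak}
\int_{\Om_T}\big(Z^{-1}u_1\p_t\psi_1+u_2\p_x\psi_1+Zu_2\p_t\psi_2+u_1\p_x\psi_2\big)\\
+\int_0^T\big(u_{b,2}\psi_1+u_{b,1}\psi_2\big)\big|_{x=0}\,dt=0
\end{multline}
for all $\psi\in C_c^\infty([0,T)\times[0,\infty))$. If $Z$ is log-Lipschitz, every solution in the sense of Definition \ref{def:sol} is a weak solution: use the test function $\operatorname{diag}(Z^{-1},Z)\psi$ in \eqref{Green}.

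By a \emph{modulus} we mean a continuous nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$, such that $\omega(r)/r$ is nonincreasing. We put
\[
\Lambda(\omega)=\limsup_{r\to0}\frac{\omega(r)}{r\log(1/r)}\in[0,\infty].
\]

\begin{theorem}\label{thm:sharp}
There are positive constants $\beta_0$ and $C$, depending only on $\kappa$, with the following property. For every modulus $\omega$ with $\omega(r)/r\to\infty$ as $r\to0$, there is a function $Z:[0,\infty)\to[1/2,2]$, smooth for $x>0$ and equal to $1$ at $x=0$ and for $x\ge1$, such that
\[
|Z(x)-Z(x')|\le C\omega(|x-x'|),
\]
and the following assertions hold for every $T>0$.
\begin{itemize}
\item[(i)] Let $s\ge0$ and $0\le\sigma\le1$. Suppose that \eqref{ac} has a weak solution in $H^\sigma(\Om_T)$ for every $g\in H^s(\R)$ with compact support in $(0,T)$. Then
\[
\sigma<s\qquad\text{and}\qquad\sigma\le s-\beta_0\Lambda(\omega)T.
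\]
\item[(ii)] If $\Lambda(\omega)=\infty$, there is $g\in C_c^\infty((0,T))$ for which \eqref{ac} has no weak solution.
\end{itemize}
\end{theorem}

\subsection{The medium and its eigenvalues}
Let $r_*=(\kappa-1)/(\kappa+1)\in(0,1)$. Fix a nonnegative $\chi\in C_c^\infty((1,2))$ with $\tanh\int\chi>r_*$. Choose $\tau_k\to\infty$ such that the numbers $Q_k=\tau_k\omega(1/\tau_k)$ satisfy $Q_k/\log\tau_k\to\Lambda(\omega)$. We have $Q_k\to\infty$ and $Q_k/\tau_k\to0$. After passing to a subsequence,
\begin{equation}\label{sparse}
Q_1\ge2,\qquad(1+4\|\chi\|_\infty)Q_k\le\tau_k,\qquad Q_{k+1}\ge4k\tau_k.
\end{equation}
Define
\[
Z=e^{2h},\qquad h=\sum_{k\ge1}h_k,\qquad h_k(x)=\frac{Q_k}{\tau_k}\,\chi(Q_kx)\sin(2\tau_kx).
\]
The $h_k$ are supported in the disjoint intervals $(1/Q_k,2/Q_k)$, and $|h|\le1/4$. For $r=|x-x'|$,
\[
|h_k(x)-h_k(x')|\le C\min(Q_kr,\ Q_k/\tau_k)\le C\omega(r).
\]
The last inequality follows from the monotonicity of $\omega(r)/r$ when $r\le1/\tau_k$, and from that of $\omega$ otherwise. At most two of the $h_k$ contribute to $h(x)-h(x')$. Hence $Z$ has the regularity stated in the theorem.

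\begin{proposition}\label{prop:eig}
There is $\beta_0>0$, depending only on $\kappa$ and $\chi$, such that for large $k$ the problem
\begin{equation}\label{eig}
P'=-\lambda ZW,\qquad W'=-\lambda Z^{-1}P,\qquad P(0)=\kappa,\quad W(0)=1
\end{equation}
has a solution $(P_k,W_k)\in H^1(\R_+)$ for some $\lambda=\gamma_k+i\mu_k$, where
\[
\gamma_k/Q_k\to\beta_0,\qquad\mu_k/\tau_k\to1.
\]
The functions $(P_k,W_k)$ are bounded in $L^2(\R_+)$.
\end{proposition}
\begin{proof}
For $\Re\lambda>0$, let $(P,W)$ be the solution of the differential equations in \eqref{eig} that equals $(1,1)e^{-\lambda x}$ for $x\ge1$. It depends holomorphically on $\lambda$, and
\begin{equation}\label{flux}
\Re(P\overline W)(x)=\Re\lambda\int_x^\infty\big(Z^{-1}|P|^2+Z|W|^2\big)>0.
\end{equation}
Put $a=Z^{-1/2}P+Z^{1/2}W$ and $b=Z^{-1/2}P-Z^{1/2}W$. By \eqref{flux}, $|a|^2-|b|^2=4\Re(P\overline W)>0$. So the reflection coefficient $r(x,\lambda)=b/a$ is holomorphic in $\lambda$ and $|r|<1$. For $x>0$ we have $a'=-\lambda a-h'b$ and $b'=\lambda b-h'a$, and hence
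\begin{equation}\label{Riccati}
r'=2\lambda r-h'(1-r^2).
\end{equation}
A multiple of $(P,W)$ satisfies the conditions at $x=0$ in \eqref{eig} exactly when $r(0,\lambda)=r_*$.

Fix $\zeta$ with $\Re\zeta>0$ and let $\lambda=i\tau_k+Q_k\zeta$. We compute the limit of $r(0,\lambda)$ as $k\to\infty$, moving from right to left.

\emph{The outer layers.} On $[2/Q_k,1/Q_{k-1}]$ we have $h=0$. By \eqref{Riccati} and \eqref{sparse},
\[
|r(2/Q_k,\lambda)|\le\exp\big(-2\Re\zeta\,(Q_k/Q_{k-1}-2)\big)\to0.
\]

\emph{The $k$-th layer.} Let $x_k=2/Q_{k+1}$ and $\nu_k=2\tau_k/Q_k\to\infty$. For $Q_kx_k\le\xi\le2$ set $R_k(\xi)=e^{-i\nu_k\xi}r(\xi/Q_k,\lambda)$. On this interval $h=h_k$, and \eqref{Riccati} becomes
\[
R_k'=2\zeta R_k-\big(2\chi(\xi)\cos(\nu_k\xi)+O(\nu_k^{-1})\big)\big(e^{-i\nu_k\xi}-e^{i\nu_k\xi}R_k^2\big).
\]
Extend $R_k$ as a constant to $[0,Q_kx_k]$, an interval whose length tends to zero. The $R_k$ are bounded by one and uniformly Lipschitz. The functions $2\cos(\nu_k\xi)e^{\pm i\nu_k\xi}$ converge weakly to $1$. Therefore every uniform limit of a subsequence solves
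\begin{equation}\label{limit}
R'=2\zeta R-\chi(1-R^2)\quad\text{on }[0,2],\qquad R(2)=0.
\end{equation}
By the Arzel\`a--Ascoli theorem and uniqueness for \eqref{limit}, $R_k\to R$ uniformly. Write $r_\infty(\zeta)=R(0)$. Since $\tau_kx_k\to0$ by \eqref{sparse}, we obtain $r(x_k,\lambda)\to r_\infty(\zeta)$.

\emph{The inner layers.} We have $|\lambda|x_k\to0$, and $Z^{\pm1}$ are bounded. So the fundamental matrix of \eqref{eig} on $[0,x_k]$ tends to the identity. Since $Z(0)=Z(x_k)=1$ and $|b|<|a|$, it follows that $r(0,\lambda)-r(x_k,\lambda)\to0$.

We have shown that $r(0,i\tau_k+Q_k\zeta)\to r_\infty(\zeta)$ for $\Re\zeta>0$. These holomorphic functions are bounded by one, so the convergence is locally uniform. For $\zeta=0$ the solution of \eqref{limit} has $R(0)=\tanh\int\chi>r_*$, and by continuous dependence $r_\infty(\zeta)>r_*$ for small $\zeta>0$. For real $\zeta>0$ the solution $R$ is real, $|R|\le1$, and
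\[
0\le r_\infty(\zeta)=\int_0^2e^{-2\zeta\xi}\chi(1-R^2)\,d\xi\le\frac{\|\chi\|_\infty}{2\zeta}.
\]
Hence $r_\infty$ is not constant, and $r_\infty(\beta_0)=r_*$ for some $\beta_0>0$. By Hurwitz' theorem there are $\zeta_k\to\beta_0$ with $r(0,i\tau_k+Q_k\zeta_k)=r_*$. This gives the eigenvalues. Finally, \eqref{flux} at $x=0$ shows that $\int(Z^{-1}|P_k|^2+Z|W_k|^2)=\kappa/\gamma_k$, which is bounded.
\end{proof}

\subsection{Loss of derivatives and nonexistence}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $0<\delta<T/2$, and let $u\in H^\sigma(\Om_T)$, $0\le\sigma\le1$, be a weak solution for a datum $g$ supported in $[\delta/2,\delta]$. Write $\lambda_k=\gamma_k+i\mu_k$ and
\[
y_k(t)=\int_0^\infty\big(Z^{-1}P_ku_1-ZW_ku_2\big)\,dx.
\]
Since $(P_k,W_k)$ is bounded in $L^2$, we have $\|y_k\|_{H^\sigma(0,T)}\le C\|u\|_{H^\sigma(\Om_T)}$. This is clear for $\sigma=0$ and $\sigma=1$, and follows in general by interpolation.

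By density, \eqref{weak} holds for $\psi=\theta(t)(P_k,-W_k)$ with $\theta\in C_c^\infty([0,T))$. Together with \eqref{eig}, this says that $y_k'=\lambda_ky_k-g$ and $y_k(0)=0$. Consequently
\[
y_k(t)=-e^{\lambda_kt}\,\widehat g(\lambda_k)\quad\text{for }t>\delta,\qquad\widehat g(\lambda)=\int e^{-\lambda t}g(t)\,dt.
\]
Take a nonnegative $\theta\in C_c^\infty((T-\delta,T))$ of integral one. Since $\|\theta e^{-i\mu_kt}\|_{H^{-\sigma}(\R)}\le C\mu_k^{-\sigma}$,
\[
e^{\gamma_k(T-\delta)}|\widehat g(\lambda_k)|\le\Big|\int\theta e^{-i\mu_kt}y_k\,dt\Big|\le C\mu_k^{-\sigma}\|u\|_{H^\sigma(\Om_T)}.
\]
Thus the sequence $\ell_k(g)=\mu_k^\sigma e^{\gamma_k(T-\delta)}\widehat g(\lambda_k)$ is bounded whenever a weak solution in $H^\sigma$ exists.

Under the hypothesis of (i), the Banach--Steinhaus theorem gives $|\ell_k(g)|\le C\|g\|_{H^s}$ for all $g$ supported in $[\delta/2,\delta]$. Apply this to $g=\theta_0(t)e^{i\mu_kt}$, where $\theta_0\in C_c^\infty((\delta/2,\delta))$ is nonnegative and of integral one. Then $\widehat g(\lambda_k)\ge e^{-\gamma_k\delta}$ and $\|g\|_{H^s}\le C\mu_k^s$. Therefore
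\begin{equation}\label{final}
e^{\gamma_k(T-2\delta)}\le C\mu_k^{s-\sigma}.
\end{equation}
Since $\gamma_k\to\infty$, this forces $s>\sigma$. Since $\gamma_k/\log\mu_k\to\beta_0\Lambda(\omega)$, it also gives $s-\sigma\ge\beta_0\Lambda(\omega)(T-2\delta)$. Letting $\delta\to0$ proves (i).

Suppose that a weak solution exists for every $g\in C_c^\infty((0,T))$. The Banach--Steinhaus theorem on the Fr\'echet space of smooth functions supported in $[\delta/2,\delta]$ gives \eqref{final} with $\sigma=0$ and some finite $s$. Hence $\Lambda(\omega)<\infty$, which proves (ii).
\end{proof}

\begin{remark}
Theorems \ref{thm:main} and \ref{thm:sharp} describe what remains of Kreiss' theorem for the class of all coefficients with a given non-Lipschitz modulus $\omega$.
\begin{itemize}
\item[-] If $\Lambda(\omega)=0$, the loss of derivatives is arbitrarily small, but in general not zero.
\item[-] If $0<\Lambda(\omega)<\infty$, the loss is at most linear in time. For the medium above, $[Z]\le C\Lambda(\omega)$, and the loss at time $T$ is at least $\beta_0\Lambda(\omega)T$. So neither the form of the exponent in \eqref{mainest} nor the restriction on $T$ can be improved, except for the value of the constant $c_0$.
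\item[-] If $\Lambda(\omega)=\infty$, solvability in $L^2$ can fail on every time interval, even for smooth data.
\end{itemize}
\end{remark}

\appendix
\section{Appendix: a commutator estimate for log-Lipschitz coefficients}
The following lemma is a quantitative variant of Friedrichs' commutator lemma. As in Section 3, $J_\eps$ is convolution in the variables $(t,y)$ with $\rho_\eps=\eps^{-d}\rho(\cdot/\eps)$, where $\rho\in C_c^\infty(\R^d)$.

\begin{lemma}\label{lem:comm}
Let $v:\R^{1+d}\to K$ be log-Lipschitz, let $G$ be a smooth matrix function on $U$, and let $0\le j\le d-1$ and $0<\sigma<1$. For small $\eps$, the operator
\[
T_\eps u=G(v_\eps)\p_jJ_\eps u-J_\eps\big(G(v)\p_ju\big),\qquad u\in H^1(\R^{1+d}),
\]
extends to a map from $H^\sigma(\R^{1+d})$ to $L^2(\R^{1+d})$ of norm at most $C\eps^\sigma\log(1/\eps)$.
\end{lemma}
\begin{proof}
For $k\ge0$ set $\delta_k=2^{-k}\eps$, $l_k=\log(1/\delta_k)$, $a_k=G(v_{\delta_k})$ and $b_k=a_{k+1}-a_k$. By \eqref{mollv},
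\[
\|\nabla a_k\|_\infty+\|\nabla b_k\|_\infty\le Cl_k,\qquad\|b_k\|_\infty\le C\delta_kl_k.
\]
Since $a_k\to G(v)$ uniformly, we have
\[
T_\eps=[a_0,J_\eps]\p_j-\sum_{k\ge0}J_\eps b_k\p_j\quad\text{on }H^1.
\]
For fixed $x_d$, the commutator $[a_0,J_\eps]$ has the kernel $(a_0(z)-a_0(z'))\rho_\eps(z-z')$. Hence the first term maps $H^1$ to $L^2$ with norm $O(\eps l_0)$. An integration by parts shows that it is bounded on $L^2$ with norm $O(l_0)$.

The $k$-th term of the series maps $H^1$ to $L^2$ with norm $O(\delta_kl_k)$. Written as $\p_jJ_\eps b_k-J_\eps(\p_jb_k)$, it is bounded on $L^2$ with norm $O(\eps^{-1}\delta_kl_k+l_k)=O(l_k)$.

By interpolation, these operators map $H^\sigma$ to $L^2$ with norms $O(\eps^\sigma l_0)$ and $O(\delta_k^\sigma l_k)$, respectively. The assertion follows from $\sum_k\delta_k^\sigma l_k\le C\eps^\sigma\log(1/\eps)$.
\end{proof}

For $\sigma<1/2$, the space $C_c^\infty(\Om_T)$ is dense in $H^\sigma(\Om_T)$, and the brackets in \eqref{normalform} are continuous in $u$. The extension of $T_\eps$ therefore agrees with the expression defined by duality in the proof of Theorem \ref{thm:main}.

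\begin{thebibliography}{99}

\bibitem{BC} H.~Bahouri and J.-Y.~Chemin. \'Equations de transport relatives \`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides. {\em Arch. Rational Mech. Anal.}, 127:159--181, 1994.

\bibitem{BGS} S.~Benzoni-Gavage and D.~Serre. {\em Multidimensional Hyperbolic Partial Differential Equations: First-Order Systems and Applications}. Oxford University Press, 2007.

\bibitem{BS} J.~L.~Bona and R.~Smith. The initial-value problem for the Korteweg--de Vries equation. {\em Philos. Trans. Roy. Soc. London Ser. A}, 278:555--601, 1975.

\bibitem{CZ} C.~Castro and E.~Zuazua. Concentration and lack of observability of waves in highly heterogeneous media. {\em Arch. Ration. Mech. Anal.}, 164:39--72, 2002.

\bibitem{CP} J.~Chazarain and A.~Piriou. {\em Introduction to the Theory of Linear Partial Differential Equations}. North-Holland, 1982.

\bibitem{CDGS} F.~Colombini, E.~De~Giorgi and S.~Spagnolo. Sur les \'equations hyperboliques avec des coefficients qui ne d\'ependent que du temps. {\em Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 6:511--559, 1979.

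\bibitem{CDFM} F.~Colombini, D.~Del~Santo, F.~Fanelli and G.~M\'etivier. On the Cauchy problem for microlocally symmetrizable hyperbolic systems with log-Lipschitz coefficients. {\em Indiana Univ. Math. J.}, 69, 2020. arXiv:1610.03884.

\bibitem{CL} F.~Colombini and N.~Lerner. Hyperbolic operators with non-Lipschitz coefficients. {\em Duke Math. J.}, 77:657--698, 1995.

\bibitem{CM} F.~Colombini and G.~M\'etivier. The Cauchy problem for wave equations with non Lipschitz coefficients; application to continuation of solutions of some nonlinear wave equations. {\em Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 41:177--220, 2008.

\bibitem{FZ} F.~Fanelli and E.~Zuazua. Weak observability estimates for 1-D wave equations with rough coefficients. {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 32:245--277, 2015.

\bibitem{GO} C.~Garetto and M.~Oberguggenberger. Symmetrisers and generalised solutions for strictly hyperbolic systems with singular coefficients. {\em Math. Nachr.}, 288:185--205, 2015.

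\bibitem{GG} M.~Ghisi and M.~Gobbino. Fifty years of wave equations with time-dependent propagation speeds: a variational perspective and new frontiers. arXiv:2608.24286, 2026.

\bibitem{Kreiss} H.-O.~Kreiss. Initial boundary value problems for hyperbolic systems. {\em Comm. Pure Appl. Math.}, 23:277--298, 1970.

\bibitem{LM} J.-L.~Lions and E.~Magenes. {\em Non-Homogeneous Boundary Value Problems and Applications, Vol.~I}. Springer, 1972.

\bibitem{Majda} A.~Majda. The stability of multidimensional shock fronts. {\em Mem. Amer. Math. Soc.}, 41(275), 1983.

\bibitem{Met00} G.~M\'etivier. The block structure condition for symmetric hyperbolic systems. {\em Bull. London Math. Soc.}, 32:689--702, 2000.

\bibitem{Met01} G.~M\'etivier. Stability of multidimensional shocks. In {\em Advances in the Theory of Shock Waves}, pages 25--103. Birkh\"auser, 2001.

\bibitem{Met17} G.~M\'etivier. On the $L^2$ well posedness of hyperbolic initial boundary value problems. {\em Ann. Inst. Fourier}, 67:1809--1863, 2017.

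\bibitem{MZ} G.~M\'etivier and K.~Zumbrun. Hyperbolic boundary value problems for symmetric systems with variable multiplicities. {\em J. Differential Equations}, 211:61--134, 2005.

\bibitem{Mokrane} A.~Mokrane. {\em Probl\`emes mixtes hyperboliques non lin\'eaires}. Th\`ese, Universit\'e de Rennes I, 1987.

\bibitem{Rauch} J.~Rauch. $L^2$ is a continuable initial condition for Kreiss' mixed problems. {\em Comm. Pure Appl. Math.}, 25:265--285, 1972.

\bibitem{RM} J.~Rauch and F.~Massey. Differentiability of solutions to hyperbolic initial-boundary value problems. {\em Trans. Amer. Math. Soc.}, 189:303--318, 1974.

\end{thebibliography}

\end{document}
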